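\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{restated}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cb}{\overline{C}}
\DeclareMathOperator{\Fl}{Fl}

\title{Intersecting cells in totally nonnegative flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

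\begin{abstract}
The closure of every cell of the totally nonnegative flag variety is a ball, as was conjectured by Williams and proved by Galashin, Karp and Lam. We prove that the intersection of two closed cells obeys a universality theorem. Every compact stably parallelizable manifold, and in particular every compact orientable $3$-manifold, is homeomorphic to such an intersection, and every finite simplicial complex is homotopy equivalent to one. It follows that deciding whether two Bruhat intervals of a symmetric group meet is NP-complete, that connectedness of the intersection of two closed cells is PSPACE-complete, and that its contractibility is undecidable. We also obtain, for any nonempty finite set of primes, two Richardson varieties meeting in a threefold which fails to be arithmetically Cohen--Macaulay in exactly those characteristics.
\end{abstract}

\maketitle

\section{Introduction}

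The totally nonnegative part $\Fl_n^{\geq 0}$ of the variety of complete flags in $\R^n$ was defined by Lusztig \cite{Lusztig}. Rietsch \cite{Rietsch1, Rietsch2} showed that it is a union of cells $C_{u,v}$, one for each interval $[u,v]$ in the Bruhat order of the symmetric group $S_n$, and that the closed cells $\Cb_{u,v}$ are ordered as the intervals are. Williams \cite{Williams} proved that the poset of cells of any totally nonnegative flag variety is thin and shellable. She deduced that each closed cell has Euler characteristic $1$, and conjectured that the cells form a regular CW complex. Galashin, Karp and Lam \cite{GKL} proved this conjecture, after Hersh \cite{Hersh} had settled the analogous conjecture of Fomin and Shapiro. Regularity is now also known for Kac--Moody flag varieties \cite{BaoHe}, twisted flag varieties \cite{HeXie1} and wonderful compactifications \cite{HeXie2}.

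These theorems are usually contrasted with Mn\"ev's universality theorem \cite{Mnev}, by which the oriented matroid strata of real Grassmannians can have any finite homotopy type. They suggest that total positivity excludes such behavior, and that $\Fl_n^{\geq 0}$ should be thought of as a curved polytope. There is one property of polytopes, however, about which regularity and shellability say nothing: two faces of a polytope meet in a face. For Bruhat order this property is decisive, since Gao and Gui \cite{GaoGui} have shown that a Bruhat interval which is a lattice is the face lattice of a polytope (see also \cite{GKS}). Bruhat order itself is not a lattice, and two closed cells need not meet in a closed cell.

Our purpose is to find out what they can meet in. The answer is that almost anything can happen. Recall that a smooth manifold is {\it stably parallelizable} if its tangent bundle becomes trivial after adding a trivial bundle. Examples are spheres, Lie groups, submanifolds of $\R^N$ of codimension $0$, and all orientable manifolds of dimension at most $3$. We prove two theorems.

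\begin{theorem}\label{Theorem1}
Let $M$ be a compact stably parallelizable smooth manifold, with or without boundary. Then for some $n$ there are two cells of $\Fl_n^{\geq 0}$ whose closures intersect in a space homeomorphic to $M$.
\end{theorem}

A Boolean formula $\phi$ in conjunctive normal form, in $N$ variables, has a {\it solution complex} $\Sigma(\phi)$. This is the union of the faces of $[0,1]^N$ all of whose vertices satisfy $\phi$.

\begin{theorem}\label{Theorem2}
From $\phi$ one can compute, in polynomial time, permutations $u\leq v$ and $u'\leq v'$ such that $\Cb_{u,v}\cap\Cb_{u',v'}$ is homotopy equivalent to $\Sigma(\phi)$. In particular, every finite simplicial complex is homotopy equivalent to the intersection of two closed cells.
\end{theorem}

Thus every knot exterior, every lens space and the Poincar\'e homology sphere is cut out by four permutations, and every finitely presented group occurs as a fundamental group. We also deduce the three complexity statements of the abstract, and the statement about Richardson varieties. In both theorems the first cell is a cube. The point is that a single further cell does all the cutting; that {\it unions} of cells can be complicated is clear, since this is already true of the faces of a cube.

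We know of no earlier universality theorem for these intersections. The closest earlier work concerns intersections of lower intervals $[e,v]$. These are indexed by alternating sign matrices \cite{LS}, and the corresponding varieties were introduced in \cite{Weigandt}. Their nonnegative parts are always contractible (Remark \ref{cone}). Lin, Liu and Sun \cite{LLS} have recently shelled the components of another natural family of subcomplexes of $\Fl_n^{\geq0}$, and Barkley and Karp \cite{BK} have studied a different relation between two Bruhat intervals, which they call opposition. One ingredient of our proof is borrowed from complexity theory, where it is standard to separate the occurrences of a variable by a chain of implications \cite{Tovey}.

The paper is organized as follows. Sections \ref{Complexes} and \ref{Bruhat} contain background on cubical complexes and on Bruhat order. In Section \ref{Intervals} we show that a large class of subcomplexes of a cube, given by {\it admissible systems} of clauses, are intersections of two closed cells. In Section \ref{Staircases} we show that this class contains certain subsets of $\R^N$ which we call {\it staircases}, and we prove Theorem \ref{Theorem2}. In Section \ref{Manifolds} we deform a stably parallelizable manifold into a staircase, and prove Theorem \ref{Theorem1}. We close with two cases which our method does not reach: arbitrary manifolds, and the Grassmannian.

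\section{Background on cubical complexes}\label{Complexes}

A finite regular CW complex is homeomorphic to the order complex of its poset of cells \cite{Bjorner}. Hence two such complexes with isomorphic posets of cells are homeomorphic. The complexes that we need are subcomplexes of a cube, which we describe as follows.

\begin{definition}
A {\it system} $\Phi=(E,\U,\LL)$ consists of a finite set $E$ of {\it variables} and two disjoint families $\U$ and $\LL$ of nonempty subsets of $E$, called the {\it upper} and {\it lower clauses}. A point $\e\in[0,1]^E$ {\it satisfies} an upper clause $\sigma$ if $\e_e=0$ for some $e\in\sigma$. It satisfies a lower clause $\sigma$ if $\e_e=1$ for some $e\in\sigma$. We write $|\Phi|$ for the set of points which satisfy all clauses.
\end{definition}

The faces of $[0,1]^E$ correspond to the pairs $\e\leq\e'$ in the Boolean lattice $\{0,1\}^E$. A point in the relative interior of this face satisfies an upper clause if and only if $\e'$ does, and a lower clause if and only if $\e$ does. In either case the whole face then satisfies the clause. This proves the following.

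\begin{lemma}\label{faces}
The set $|\Phi|$ is a subcomplex of $[0,1]^E$. It contains the face given by $\e\leq\e'$ if and only if it contains both $\e$ and $\e'$.
\end{lemma}

The next example will be our basic building block.

\begin{example}\label{wire}
A {\it wire} of length $L$ is the system with variables $1,\dots,L$ in which $\{j,j+1\}$ is a lower clause for odd $j$ and an upper clause for even $j$. Put $t_j=\e_j$ for odd $j$ and $t_j=1-\e_j$ for even $j$. The clauses say that for each $j<L$, either $t_j=1$ or $t_{j+1}=0$. So $(t_1,\dots,t_L)$ has the form $(1,\dots,1,t,0,\dots,0)$, and the {\it position} $x=t_1+\dots+t_L$ is a homeomorphism from the complex of the wire onto $[0,L]$. We have
\begin{equation}\label{read}
\e_j=0 \iff
\begin{cases}
x\leq j-1 & \text{if $j$ is odd,}\\
x\geq j & \text{if $j$ is even.}
\end{cases}
\end{equation}
If $L$ is odd, then $\e_L=1$ if and only if $x=L$.
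\end{example}

\section{Background on the Bruhat order and the cells of $\Fl_n^{\geq0}$}\label{Bruhat}

We will draw permutations in the plane. A {\it configuration} is a set $z$ of $n$ points of $\R^2$, no two on a horizontal or vertical line. Numbering the abscissas and the ordinates in increasing order turns $z$ into the graph of a permutation, which we also call $z$. For a point $p$ on none of the horizontal or vertical lines through $z$, let $r_z(p)$ be the number of points of $z$ to the northwest of $p$. All identities and inequalities between such functions are understood to hold away from these lines.

We use two standard facts \cite[Section 2.1]{BB}. First, if $z$ and $z'$ have the same abscissas and the same ordinates, then $z\leq z'$ in Bruhat order if and only if $r_z\leq r_{z'}$. Second, suppose that $z$ contains the southwest and northeast corners of an open rectangle $R$, and that $z'$ is obtained by replacing them with the other two corners. Then $r_{z'}-r_z$ is the indicator function $\one_R$, and $\ell(z')=\ell(z)+1$ if $R$ contains no point of $z$.

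Let $\K$ be an algebraically closed field, and let $B$ and $B^-$ be the groups of upper and lower triangular matrices in $GL_n(\K)$. For $u\leq v$, the {\it Richardson variety} $X_{u,v}$ is the closure of $R_{u,v}=B^-uB/B\cap BvB/B$ in the flag variety. It is irreducible of dimension $\ell(v)-\ell(u)$, and it is the disjoint union of the $R_{x,y}$ with $u\leq x\leq y\leq v$. In particular it contains the coordinate flag $zB$ exactly when $z\in[u,v]$; see \cite{BL}. For $\K=\mathbb C$, the cell $C_{u,v}$ is the intersection of $R_{u,v}$ with $\Fl_n^{\geq0}$. All that we need to know about total positivity is the following theorem.

\begin{theorem}\cite{Rietsch2, GKL}\label{regular}
The cells $C_{u,v}$ form a regular CW decomposition of $\Fl_n^{\geq0}$. We have $C_{x,y}\subset\Cb_{u,v}$ if and only if $u\leq x\leq y\leq v$.
\end{theorem}

So $\Cb_{u,v}\cap\Cb_{u',v'}$ is the subcomplex consisting of the cells $C_{x,y}$ with $x$ and $y$ in $[u,v]\cap[u',v']$.

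\begin{example}
In $S_4$ we have $[2143,3412]\cap[1324,4231]=\{2413,3142\}$. Here a square meets a closed $4$-cell in two opposite vertices.
\end{example}

\begin{remark}\label{cone}
If $u\leq u'$, then the intersection is empty or contractible. Indeed, if it is nonempty, then the inclusions $[x,y]\subset[u',y]\supset[u',u']$ contract its poset of cells. The same holds whenever $u$ and $u'$, or $v$ and $v'$, are comparable. So our theorems need all four permutations.
\end{remark}

We now describe the cubes in $\Fl_n^{\geq0}$ which we will use. Let $(R_e)_{e\in E}$ be a finite family of open rectangles with horizontal and vertical sides, and let $S$ be a finite set of points, which we call {\it spectators}. We say that these data are {\it independent} if
\begin{enumerate}
\item the lines containing the sides of the rectangles, and the horizontal and vertical lines through the spectators, are all distinct; and
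\item no rectangle contains a spectator or a corner of another rectangle.
\end{enumerate}
Note that two rectangles are allowed to cross, like the two strokes of a plus sign. For $\e\in\{0,1\}^E$, let $z_\e$ consist of $S$, the southwest and northeast corners of each $R_e$ with $\e_e=0$, and the northwest and southeast corners of each $R_e$ with $\e_e=1$. Put $u=z_{(0,\dots,0)}$ and $v=z_{(1,\dots,1)}$. Then
\begin{equation}\label{rank}
r_{z_\e}=r_u+\sum_{e\in E}\e_e\one_{R_e}.
\end{equation}

\begin{lemma}\label{cube}
For independent data, the map $\e\mapsto z_\e$ is a poset isomorphism from $\{0,1\}^E$ onto $[u,v]$. There is an isomorphism $(\PP^1)^E\cong X_{u,v}$ under which $X_{z_\e,z_{\e'}}$ is obtained by setting the coordinates with $\e_e=\e'_e=0$ equal to $[1:0]$, and those with $\e_e=\e'_e=1$ equal to $[0:1]$.
\end{lemma}

\begin{proof}
Near a corner of $R_e$ there are points which lie in $R_e$ and in no other rectangle. So (\ref{rank}) shows that $z_\e\leq z_{\e'}$ if and only if $\e\leq\e'$. By condition (2), we have $\ell(z_\e)=\ell(u)+\sum_e\e_e$.

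Suppose that $R_e$ has abscissas numbered $i_e<i'_e$ and ordinates numbered $j_e<j'_e$. Let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\K^n$. To a point $([s_e:t_e])_{e\in E}$ of $(\PP^1)^E$ we attach the flag of the following ordered basis. Its $i_e$th vector is $s_e\mathbf e_{j_e}+t_e\mathbf e_{j'_e}$. Its $i'_e$th vector is any vector completing this one to a basis of $\langle\mathbf e_{j_e},\mathbf e_{j'_e}\rangle$. For a spectator $(i,j)$, its $i$th vector is $\mathbf e_j$. Up to sign, the nonzero Pl\"ucker coordinates of the $k$th subspace are all the multilinear monomials in the pairs $(s_e,t_e)$ with $i_e\leq k<i'_e$. So we have defined a closed embedding of $(\PP^1)^E$, and the coordinate flags in its image are the $z_\e B$.

If all $s_e$ and $t_e$ are nonzero, the flag is obtained from $vB$ by an upper triangular matrix and from $uB$ by a lower triangular matrix. Hence the image lies in $X_{u,v}$. It has dimension $|E|=\ell(v)-\ell(u)$, so it equals $X_{u,v}$, and therefore $[u,v]=\{z_\e\}$. The same argument identifies each $X_{z_\e,z_{\e'}}$.
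\end{proof}

\section{Admissible systems are intersections of two intervals}\label{Intervals}

By (\ref{rank}), an upper bound on $r_{z_\e}(p)$ can forbid $\e$ from being $1$ on all the rectangles which contain $p$, and this imposes an upper clause. Two difficulties remain. The rectangles must be placed so that every clause has such a point $p$, and all the bounds must be imposed by a single permutation which imposes nothing else. We overcome them for the following systems.

\begin{definition}
A system is {\it admissible} if its variables can be divided into {\it posts}, {\it beams} and {\it star variables}, and its clauses into {\it stars} and {\it links}, in such a way that
\begin{enumerate}
\item the stars partition the set of star variables;
\item each link consists of one post and one variable which is not a post;
\item each post is linked to at most one star variable.
\end{enumerate}
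Stars and links may be either upper or lower clauses.
\end{definition}

The second difficulty is handled by a gadget on six points. A {\it frame} is a choice of real numbers $a_1<\dots<a_6$ and $b_1<\dots<b_6$. It turns each $\pi\in S_6$ into the configuration $\{(a_i,b_{\pi(i)})\}$. Its {\it tile} $(i,j)$ is the rectangle $(a_i,a_{i+1})\times(b_j,b_{j+1})$, and its {\it center} $D$ is the tile $(3,3)$. Its {\it upper wings} $W^+$ and {\it lower wings} $W^-$ are the following unions of tiles:
\begin{align*}
W^+&:\quad (1,4),\ (2,4),\ (2,5),\ (4,1),\ (4,2),\ (5,2);\\
W^-&:\quad (1,2),\ (2,1),\ (2,2),\ (4,4),\ (4,5),\ (5,4).
\end{align*}

\begin{lemma}\label{gadget}
In any frame we have
\begin{equation*}
r_{563412}-r_{456123}=\one_{W^+}-\one_D
\qquad\text{and}\qquad
r_{321654}-r_{214365}=\one_{W^-}-\one_D.
\end{equation*}
\end{lemma}

\begin{proof}
On the tile $(i,j)$, the function $r_\pi$ counts the entries among $\pi(1),\dots,\pi(i)$ which exceed $j$. For $i=1,\dots,5$, the set of the first $i$ entries of $563412$ is obtained from that of $456123$ by the replacement $4\to5$, $4\to6$, $4\to3$, $1\to3$, $2\to3$, respectively. This gives the first identity on the tiles, and both sides vanish outside $[a_1,a_6]\times[b_1,b_6]$. The replacements leading from $214365$ to $321654$ are $2\to3$, $1\to3$, $4\to3$, $4\to6$, $4\to5$, which gives the second identity.
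\end{proof}

Thus a frame lets us tighten a bound on $D$, at the price of loosening it on the wings. We will keep the wings away from all the points which matter.

\begin{lemma}\label{layout}
Let $\Phi$ be an admissible system. One can choose a rectangle $R_e$ for each variable, and a frame and a {\rm marked point} $p_\sigma$ for each clause $\sigma$, with the properties below. Here $D_\sigma$ is the center of the frame of $\sigma$. If $\sigma$ is an upper clause, then $W_\sigma$ denotes its upper wings and $S_\sigma$ the configuration $456123$; if $\sigma$ is a lower clause, then $W_\sigma$ denotes its lower wings and $S_\sigma$ the configuration $321654$.
\begin{enumerate}
\item[(a)] The rectangles $R_e$ and the spectators $S=\bigsqcup_\sigma S_\sigma$ are independent.
\item[(b)] The centers are pairwise disjoint, and $D_\sigma\subset R_e$ for all $e\in\sigma$.
\item[(c)] The point $p_\sigma$ lies in $D_\sigma$, and in no $R_e$ with $e\notin\sigma$.
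\item[(d)] No marked point lies in any $W_\sigma$, or on a horizontal or vertical line through a corner or a spectator.
\end{enumerate}
\end{lemma}

\begin{proof}
We first place the rectangles. For each star $\sigma=\{e_1,\dots,e_r\}$ reserve a closed square of side $2r+6$, its {\it block}. Choose the blocks so that their projections to each axis are pairwise disjoint. In coordinates centered at the block of $\sigma$, let
\begin{equation*}
R_{e_j}=\{(x,y) : |x|<r+1-j,\ |y|<j\}.
\end{equation*}
These $r$ rectangles cross one another. Define the {\it step} of $e_j$ to be
\begin{equation*}
(r-j,\,r+1-j)\times(j-1,\,j)\qquad\text{or}\qquad(r-j,\,r+1-j)\times(-j,\,1-j),
\end{equation*}
according as $\sigma$ is an upper or a lower clause. The step lies in $R_{e_j}$ and meets no other $R_{e_i}$.

A post is drawn as a narrow vertical strip and a beam as a narrow horizontal strip. The posts have disjoint closures, and so do the beams. The closed $y$-range of a beam avoids the $y$-ranges of all the blocks. If a post is linked to a star variable, its closed $x$-range lies inside the $x$-range of the step of that variable; this makes sense by condition (3). The closed $x$-range of any other post avoids those of all the blocks. Finally, we make the strips so long that at both ends they extend past all the blocks and all the perpendicular strips, and we let them end on distinct lines. Then all sides lie on distinct lines, and no rectangle contains a corner of another.

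Next we choose the marked points. For a star we take the center of its block. For a link between a post and a beam we take the center of their intersection. For a link between a post and a star variable we take the center of the intersection of the post with the step. In each case $p_\sigma$ lies in $R_e$ exactly when $e\in\sigma$, and it lies on no line containing a side of a rectangle.

It remains to choose the frames. Each will depend on a small number $\eta>0$, and we use a different $\eta$ for each clause. For a star of size $r$, in the coordinates of its block, take
\begin{equation*}
(a_1,\dots,a_6)=(b_1,\dots,b_6)=(-r-2,\ -r-1,\ -\eta,\ \eta,\ r+1,\ r+2).
\end{equation*}
For small $\eta$, the posts which meet the block have $x$-range inside $(\eta,r)$. So the six spectators lie in no rectangle, and the center meets no post. If the star is an upper clause, its wings lie in the open northwest and southeast quadrants of the block, while the marked points in the block lie in the closed northeast quadrant. If it is a lower clause, its wings lie in the open southwest and northeast quadrants, while the marked points lie in the closed southeast quadrant.

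Now let $\sigma=\{e,f\}$ be a link, where $e$ is the post. Write $R_e\cap R_f=(x_1,x_2)\times(y_1,y_2)$, so that $(x_1,x_2)$ is the $x$-range of $R_e$ and $(y_1,y_2)$ is the $y$-range of $R_f$. The four corners of this intersection lie in the closure of no third rectangle. This is clear if $f$ is a beam. If $f=e_j$ is a star variable, then the corners satisfy $r-j<x<r+1-j$ and $|y|=j$, and such a point can lie in $\overline{R}_{e_i}$ only if $i\leq j$ and $i\geq j$. Take
\begin{align*}
(a_2,a_3,a_4,a_5)&=(x_1-\eta,\ x_1+\eta,\ x_2-\eta,\ x_2+\eta),\\
(b_2,b_3,b_4,b_5)&=(y_1-\eta,\ y_1+\eta,\ y_2-\eta,\ y_2+\eta),
\end{align*}
and take $a_1,b_1$ smaller, and $a_6,b_6$ larger, than all coordinates used so far. Four of the spectators have one of these extreme coordinates, so they lie in no rectangle. The other two lie outside the $x$-range of $R_e$ and outside the $y$-range of $R_f$, and they are close to corners of $R_e\cap R_f$. So they also lie in no rectangle. Every tile in the wings has an index equal to $2$ or $4$. Hence the wings lie within distance $\eta$ of the lines containing the sides of $R_e\cap R_f$, and for small $\eta$ they contain no marked point.

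For small $\eta$ we also have $p_\sigma\in D_\sigma\subset R_e\cap R_f$, and the lines of all the frames avoid the marked points, the sides of the rectangles, and one another. Finally, the sets $R_e\cap R_f$ attached to distinct links are disjoint. Indeed, distinct posts are disjoint, and the variables linked to one post have disjoint $y$-ranges by condition (3). This proves (a)--(d).
\end{proof}

\begin{proposition}\label{realize}
Let $\Phi$ be an admissible system. Then there are permutations $u\leq v$ and $u'\leq v'$, where $[u,v]=\{z_\e\}$ is as in Lemma \ref{cube}, such that
\begin{equation*}
[u,v]\cap[u',v']=\{z_\e : \e\in|\Phi|\}.
\end{equation*}
Consequently $\Cb_{u,v}\cap\Cb_{u',v'}$ is homeomorphic to $|\Phi|$.
\end{proposition}

\begin{proof}
We use the data of Lemma \ref{layout}, which define $z_\e$, $u$ and $v$. Let $v'$ be obtained from $v$ by replacing $456123$ with $563412$ in the frame of each upper clause. Let $u'$ be obtained from $u$ by replacing $321654$ with $214365$ in the frame of each lower clause. By (\ref{rank}) and Lemma \ref{gadget},
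\begin{align}
r_{v'}-r_{z_\e}&=\sum_{e\in E}(1-\e_e)\one_{R_e}+\sum_{\sigma\in\U}(\one_{W_\sigma}-\one_{D_\sigma}),\label{up}\\
r_{z_\e}-r_{u'}&=\sum_{e\in E}\e_e\one_{R_e}+\sum_{\sigma\in\LL}(\one_{W_\sigma}-\one_{D_\sigma}).\label{down}
\end{align}
The sum of (\ref{up}) and (\ref{down}) is nonnegative by (b), so $u'\leq v'$.

Suppose that $\e$ satisfies every upper clause. Any point lies in at most one $D_\sigma$. If it does so for some $\sigma\in\U$, then by (b) it also lies in some $R_e$ with $\e_e=0$. Hence (\ref{up}) is nonnegative and $z_\e\leq v'$. If instead $\e$ violates the upper clause $\sigma$, then by (c) and (d) the value of (\ref{up}) at $p_\sigma$ is $-1$, and $z_\e\not\leq v'$. In the same way, (\ref{down}) shows that $u'\leq z_\e$ if and only if $\e$ satisfies every lower clause.

By Theorem \ref{regular} and Lemmas \ref{faces} and \ref{cube}, the regular CW complexes $\Cb_{u,v}\cap\Cb_{u',v'}$ and $|\Phi|$ now have isomorphic posets of cells.
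\end{proof}

\begin{remark}\label{size}
The permutations lie in $S_n$ with $n=2|E|+6|\U|+6|\LL|$. Only the relative order of the coordinates matters, so they can be computed in polynomial time once the posts, beams and stars are given.
\end{remark}

\section{Staircases are given by admissible systems}\label{Staircases}

In an admissible system a variable lies in at most one large clause. This looks like a severe restriction. We now show that geometrically it is only a general position hypothesis.

A {\it box} is a nonempty open subset $\beta$ of $\R^N$, given by a nonempty finite set of inequalities of the form $x_i>\theta$ or $x_i<\theta$. We call $\theta$ the {\it threshold} of the inequality, and the hyperplane $x_i=\theta$ its {\it wall}. The closure $\overline\beta$ is given by the corresponding weak inequalities. A finite family $\B$ of boxes is {\it generic} if the walls of all its inequalities are distinct. We write
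\begin{equation*}
Y(\B)=\R^N\setminus\bigcup_{\beta\in\B}\beta,
\qquad\text{so that}\qquad
\partial Y(\B)=Y(\B)\cap\bigcup_{\beta\in\B}\overline\beta.
\end{equation*}

\begin{definition}
Let $\B=\B_0\sqcup\B_1\sqcup\dots\sqcup\B_k$ be a generic family of boxes, where $k\geq0$ and $\B_1,\dots,\B_k$ are nonempty. Let $Q=[-T,T]^N$, where $T$ exceeds the absolute values of all the thresholds. The set
\begin{equation*}
Z=Q\cap Y(\B_0)\cap\partial Y(\B_1)\cap\dots\cap\partial Y(\B_k)
\end{equation*}
is called a {\it staircase}.
\end{definition}

We will twice use the following vector fields. For each inequality of a generic family, with wall $x_i=\theta$, choose a smooth bump function $b(x_i)\geq0$ with $b(\theta)=1$. Take the supports to be small, so that for each $i$ they are pairwise disjoint. The {\it inward field} of a box $\beta$ is
\begin{equation*}
\nu_\beta=\sum\pm\, b(x_i)\frac{\partial}{\partial x_i}.
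\end{equation*}
The sum is over the inequalities of $\beta$, and the sign is $+$ for $x_i>\theta$ and $-$ for $x_i<\theta$. The flow $\psi_\beta^t$ of $\nu_\beta$ acts on each coordinate separately. Since the supports are disjoint, these flows commute, and $\psi_\beta^t$ preserves every box other than $\beta$. Moreover,
\begin{equation}\label{inward}
\psi_\beta^t(\overline\beta)\subset\beta\qquad\text{for } t>0.
\end{equation}

To express the conditions $x\in\partial Y(\B_a)$ by clauses, we add a coordinate for each box in $\B'=\B_1\cup\dots\cup\B_k$.

\begin{lemma}\label{collar}
The staircase $Z$ is homeomorphic to the set $\widetilde Z$ of points $(x,y)\in Q\times[0,1]^{\B'}$ such that
\begin{enumerate}
\item[(i)] $x\notin\beta$ for every $\beta\in\B$;
\item[(ii)] for every $\beta\in\B'$, either $y_\beta=0$ or $x\in\overline\beta$;
\item[(iii)] for every $a\geq1$, there is some $\beta\in\B_a$ with $y_\beta=1$.
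\end{enumerate}
\end{lemma}

\begin{proof}
Take the supports of the bump functions inside $(-T,T)$, so that the flows preserve $Q$. Define
\begin{equation*}
\Psi(x,y)=\Big(\prod_{\beta\in\B'}\psi_\beta^{\,y_\beta-1}\Big)(x).
\end{equation*}
We claim that $\Psi$ is a bijection from the set of points satisfying (i) and (ii) onto $Q\cap Y(\B)$. It takes values there, because the complement of a box is preserved by the flows at negative times.

Given $x'\in Q\cap Y(\B)$, a preimage must have the form $(x,y)$ with $x=\prod\psi_\beta^{1-y_\beta}(x')$. This point $x$ lies in $\beta$, or in $\overline\beta$, if and only if $\psi_\beta^{1-y_\beta}(x')$ does. By (\ref{inward}), the path $\psi_\beta^t(x')$, $0\leq t\leq1$, either avoids $\overline\beta$, or meets $\partial\beta$ at exactly one time $t_\beta$, lying outside $\overline\beta$ before that time and inside $\beta$ after it. In the first case, conditions (i) and (ii) for $\beta$ hold if and only if $y_\beta=0$. In the second case, they hold if and only if $y_\beta=1-t_\beta$. This proves the claim.

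It also shows that $y_\beta=1$ if and only if $x'\in\partial\beta$. So $\Psi$ restricts to a continuous bijection from the compact set $\widetilde Z$ onto $Z$.
\end{proof}

\begin{proposition}\label{encode}
Every staircase is homeomorphic to $|\Phi|$ for an admissible system $\Phi$. The size of $\Phi$ is linear in $N$ plus the number of inequalities.
\end{proposition}

\begin{proof}
We encode $\widetilde Z$, using one wire for each coordinate. We write $\mathsf P$, $\mathsf B$ and $\mathsf S$ for post, beam and star variable.

Fix $i$, and list the inequalities involving $x_i$ in order of their thresholds $\theta_1<\dots<\theta_p$. If $p=0$, use a wire consisting of a single beam. Otherwise choose integers $j_1<\dots<j_p$, with $j_s$ odd if the $s$th inequality is $x_i>\theta_s$, and even if it is $x_i<\theta_s$. We can do this with $j_1\in\{3,4\}$ and with every difference $j_{s+1}-j_s$ equal to $4$ or $9$. Take a wire of length $L=j_p+2$. Identify $[-T,T]$ with its set of positions $[0,L]$ by an increasing homeomorphism which sends $\theta_s$ to $j_s-1$ if $j_s$ is odd, and to $j_s$ if $j_s$ is even.

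We call $j_s$ the {\it variable} of the $s$th inequality. Its {\it guard} is $j_s-1$ if $j_s$ is odd, and $j_s+1$ if $j_s$ is even. By (\ref{read}), the inequality fails if and only if its variable takes the value $0$, and the corresponding weak inequality holds if and only if its guard takes the value $0$.

Give the variables from $j_s$ to $j_{s+1}$ the types
\begin{equation*}
\mathsf{S\,P\,B\,P\,S}\qquad\text{or}\qquad\mathsf{S\,P\,B\,P\,S\,S\,P\,B\,P\,S},
\end{equation*}
according as the difference is $4$ or $9$. Moving outward from $j_1$ and from $j_p$, alternate $\mathsf P$ and $\mathsf B$, starting with $\mathsf P$. The clause of the wire which joins two consecutive star variables is declared to be a star. All other clauses of the wire are links. Note that every guard is a post.

For each $\beta\in\B'$, take a wire of length $3$ with types $\mathsf{B\,P\,S}$, and let $y_\beta$ be one third of its position. Then $y_\beta=0$ if and only if the first variable of this wire is $0$, and $y_\beta=1$ if and only if the third variable is $1$. Now add the following clauses.
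\begin{enumerate}
\item[(i)] For each $\beta\in\B$, the variables of its inequalities form an upper clause, which is a star.
\item[(ii)] For each inequality of each $\beta\in\B'$, its guard and the first variable of the wire of $\beta$ form an upper clause, which is a link.
\item[(iii)] For each $a\geq1$, the third variables of the wires of the boxes in $\B_a$ form a lower clause, which is a star.
\end{enumerate}
These clauses express conditions (i)--(iii) of Lemma \ref{collar}, so $|\Phi|\cong\widetilde Z\cong Z$. Each star variable lies in exactly one star. The only links between posts and star variables are clauses of the wires, and no post of a wire has two neighbors of type $\mathsf S$. Hence $\Phi$ is admissible.
\end{proof}

We can now prove the second of our main results.

\def\therestated{\ref{Theorem2}}
\begin{restated}
From $\phi$ one can compute, in polynomial time, permutations $u\leq v$ and $u'\leq v'$ such that $\Cb_{u,v}\cap\Cb_{u',v'}$ is homotopy equivalent to $\Sigma(\phi)$. Every finite simplicial complex is homotopy equivalent to the intersection of two closed cells.
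\end{restated}

\begin{proof}
Let $\phi$ have variables $P_1,\dots,P_N$ and clauses numbered $1,\dots,m$. We may assume that each clause is nonempty and mentions no variable twice. Then $\Sigma(\phi)$ is the set of $x\in[0,1]^N$ such that every clause contains a literal $P_i$ with $x_i=1$ or a literal $\neg P_i$ with $x_i=0$.

To the $c$th clause attach the box given by $x_i<c$ for each of its literals $P_i$, and $x_i>-c$ for each of its literals $\neg P_i$. These boxes form a generic family $\B_0$. Let $Z=Q\cap Y(\B_0)$, with $T=m+1$.

A choice of one literal from each clause determines a face of $[0,1]^N$, by requiring the chosen literals to be true. It also determines a closed convex subset of $Q$, by requiring the corresponding inequalities to fail. These two families of polytopes cover $\Sigma(\phi)$ and $Z$, respectively. In both families, a collection of members has nonempty intersection if and only if no variable is chosen with both signs. So the two covers have the same nerve, and $Z\simeq\Sigma(\phi)$ by the nerve theorem \cite[Theorem 10.6]{BjornerTM}. The first statement now follows from Propositions \ref{encode} and \ref{realize} and Remark \ref{size}.

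Given a simplicial complex $\Delta$ with vertices $1,\dots,N$, let $\phi$ consist of the clause $P_1\vee\dots\vee P_N$ and a clause $\bigvee_{i\in\tau}\neg P_i$ for each nonface $\tau$. Then $\Sigma(\phi)$ is the set of points whose support is a face of $\Delta$ and whose largest coordinate is $1$. Radial projection maps it homeomorphically onto $\Delta$.
\end{proof}

\begin{corollary}\label{complexity}
Suppose we are given $n$ and permutations $u\leq v$ and $u'\leq v'$ in $S_n$.
\begin{enumerate}
\item It is NP-complete to decide whether $[u,v]$ meets $[u',v']$, or equivalently whether $X_{u,v}$ meets $X_{u',v'}$.
\item It is PSPACE-complete to decide whether $\Cb_{u,v}\cap\Cb_{u',v'}$ is connected.
\item It is undecidable whether $\Cb_{u,v}\cap\Cb_{u',v'}$ is contractible.
\end{enumerate}
\end{corollary}

\begin{proof}
Bruhat order can be tested in polynomial time, so the first problem is in NP. The second asks about the connectedness of a graph on a subset of $S_n$ whose vertices and edges can be recognized in polynomial time, so it is in PSPACE. For the lower bounds we use Theorem \ref{Theorem2}. The complex $\Sigma(\phi)$ is nonempty if and only if $\phi$ is satisfiable. Its $1$-skeleton is the subgraph of the cube induced on the satisfying assignments, and deciding whether this graph is connected is PSPACE-complete \cite{GKMP}. Finally, no algorithm decides whether a finite simplicial complex is contractible; this follows from work of Novikov, see \cite{Tancer}.
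\end{proof}

\section{Stably parallelizable manifolds are staircases}\label{Manifolds}

We will cut out a manifold one hypersurface at a time. The next lemma replaces a smooth hypersurface by one of the form $\partial Y(\B)$, without disturbing the walls which have already been used.

Let $\HH$ be a finite set of hyperplanes of the form $x_i=\theta$ in $\R^N$. A {\it flat} of $\HH$ is a nonempty intersection of some of them; we include $\R^N$ itself. We say that a homeomorphism of $\R^N$ {\it respects} $\HH$ if it preserves each of these hyperplanes and each of the two sides of each of them.

\begin{lemma}\label{approx}
Let $f:\R^N\to\R$ be a smooth function which is equal to a positive constant outside a compact set. Suppose that $0$ is a regular value of the restriction of $f$ to every flat of $\HH$. Then there exist a nonempty generic family $\B$ of boxes with no wall in $\HH$, and a homeomorphism $h$ of $\R^N$ respecting $\HH$, such that
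\begin{equation*}
h(Y(\B))=\{f\leq0\}\qquad\text{and}\qquad h(\partial Y(\B))=\{f=0\}.
\end{equation*}
Moreover, the restriction of $h$ to $\partial Y(\B)$ extends to a smooth map $\R^N\to\R^N$.
\end{lemma}

\begin{proof}
We will construct a flow which crosses both hypersurfaces. Choose $\alpha>0$ so that $A=f^{-1}([-2\alpha,2\alpha])$ is compact and contains no critical point of the restriction of $f$ to any flat. For each $i$, let $\rho_i:\R\to[0,1]$ be a smooth function which vanishes at $\theta$ exactly when the hyperplane $x_i=\theta$ belongs to $\HH$. By considering the smallest flat through a point $x\in A$, we find an index $i$ with $\rho_i(x_i)>0$ and $\partial_if(x)\neq0$. By compactness there is a $\delta>0$ such that we can always choose $i$ with $\rho_i(x_i)>0$ and $|\partial_if(x)|>\delta$. Let $\chi$ be a smooth odd function which vanishes on $[-\delta,\delta]$ and is positive on $(\delta,\infty)$. Define a vector field $\xi$ by
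\begin{equation*}
\xi_i(x)=\rho_i(x_i)\,\chi(\partial_if(x)).
\end{equation*}
Then $\xi$ has compact support, it is tangent to the hyperplanes of $\HH$, and the derivative $\xi f$ is positive on $A$.

Next we choose the boxes. Fix an integer $J$ with $\{f\leq2\alpha\}\subset(2-J,J-2)^N$. Cut $[-J,J]^N$ into a grid of cubes of side $s<1/2$. Take $s$ so small that at any two points whose coordinates differ by at most $2s$, the values of $f$ differ by less than $\alpha$, and the values of each $\partial_if$ differ by less than $\delta$. For each center $c$ of a grid cube with $f(c)>0$, let
\begin{equation*}
\beta_c=\{x : |x_i-c_i|<s/2+\eta_c\text{ for all } i\}.
\end{equation*}
Here the numbers $\eta_c\in(0,s/2)$ are distinct, and are chosen so that
\begin{equation}\label{monotone}
f(c)<f(c')\quad\Longrightarrow\quad\eta_c<\eta_{c'}.
\end{equation}
Let $\B$ consist of these boxes and the $2N$ half-spaces $x_i>\theta$ and $x_i<-\theta$, for some $\theta\in(J-1,J)$. After perturbing $\theta$ and the $\eta_c$, the family $\B$ is generic and has no wall in $\HH$. Put $Y=Y(\B)$. By the choice of $s$, every point with $f\geq\alpha$ lies in a box, and no point with $f\leq-\alpha$ lies in the closure of a box. In particular $|f|<\alpha$ on $\partial Y$.

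We claim that along $\partial Y$, the field $\xi$ points weakly into the boxes. Suppose that $x\in Y\cap\overline\beta_c$ lies on the wall $x_i=c_i-s/2-\eta_c$. Let $c'$ be the center obtained from $c$ by subtracting $s$ from its $i$th coordinate. If $f(c')>f(c)$, then $\beta_{c'}\in\B$, and (\ref{monotone}) gives $x\in\beta_{c'}$, which is impossible. So $f(c')\leq f(c)$, and $\partial_if\geq0$ at some point between $c'$ and $c$. Therefore $\partial_if(x)>-\delta$, and $\xi_i(x)\geq0$. In the same way, $\xi_i(x)\leq0$ if $x$ lies on the opposite wall of $\beta_c$. This proves the claim.

Choose the inward fields $\nu_\beta$ so that the bump functions vanish at the thresholds of $\HH$, and let
\begin{equation*}
\zeta=\xi+\lambda\sum_{\beta\in\B}\nu_\beta,
\end{equation*}
where $\lambda>0$ is so small that $\zeta f>0$ on $A$. The field $\zeta$ is bounded and tangent to the hyperplanes of $\HH$, so its flow is defined for all time and respects $\HH$. If $x\in\partial Y$ and $x\in\overline\beta$, then $\zeta(x)$ points strictly to the inner side of every wall of $\beta$ through $x$, and there is at least one such wall. Hence the trajectory through $x$ lies in the interior of $Y$ at small negative times, and outside $Y$ at small positive times.

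The flow gives a diffeomorphism $A\cong f^{-1}(0)\times[-2\alpha,2\alpha]$, in which the second coordinate is $f$ and the trajectories are the vertical segments. Each segment starts in the interior of $Y$, ends outside $Y$, and can meet $\partial Y$ only by passing from the inside to the outside. So it meets $\partial Y$ exactly once. Thus $\partial Y$ is the graph of a function $f^{-1}(0)\to(-\alpha,\alpha)$, which is continuous because $\partial Y$ is compact, and $Y\cap A$ is the region on and below this graph.

Let $h$ be the identity outside $A$. On each segment, let $h$ fix the two ends, send the point of $\partial Y$ to the point where $f=0$, and be linear on the two pieces in between. This is a homeomorphism with the required images. It moves points along trajectories, so it respects $\HH$. On $\partial Y$ it agrees with the smooth projection $A\to f^{-1}(0)$. Since $\partial Y$ is a compact subset of the interior of $A$, a cutoff function provides the smooth extension.
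\end{proof}

\def\therestated{\ref{Theorem1}}
\begin{restated}
Every compact stably parallelizable smooth manifold $M$, with or without boundary, is homeomorphic to the intersection of two closed cells of some $\Fl_n^{\geq0}$.
\end{restated}

\begin{proof}
By Propositions \ref{realize} and \ref{encode}, it suffices to show that $M$ is homeomorphic to a staircase.

Let $M'$ be the double of $M$. It is the boundary of $M\times[0,1]$ with its corners smoothed, so it is closed and stably parallelizable. For large $N$ it therefore embeds in $\R^N$ with trivial normal bundle, say of rank $k\geq1$. Identify a tubular neighborhood with $M'\times\R^k$, and write $w_1,\dots,w_k$ for the coordinates on the second factor. Put $M_0=\R^N$ and
\begin{equation*}
M_a=M'\times\{w : |w|=1,\ w_1=\dots=w_{a-1}=0\}\qquad(1\leq a\leq k).
\end{equation*}
On each $M_a$ there is a smooth function $g_a$, with regular value $0$, such that $M_{a+1}=\{g_a=0\}$ for $a<k$, and $\{g_k\leq0\}$ is diffeomorphic to $M$. For $g_0$ we take a function which equals $|w|^2-1$ near the unit disk bundle, is positive elsewhere, and equals $1$ outside a compact set. For $0<a<k$ we take $g_a=w_a$. The function $g_k$ exists because $M_k$ consists of two copies of the double of $M$.

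Call a map from a closed subset of $\R^N$ to a Euclidean space {\it smooth} if it extends to a smooth map on $\R^N$. We construct families $\B_1,\dots,\B_k$ by induction, so that $\B_1\sqcup\dots\sqcup\B_a$ is generic and there is a smooth map
\begin{equation*}
\pi_a:\ Z_a=\partial Y(\B_1)\cap\dots\cap\partial Y(\B_a)\longrightarrow M_a
\end{equation*}
which is a homeomorphism. We start with $Z_0=\R^N$ and the identity map.

Suppose that $\pi_a$ has been constructed, where $0\leq a\leq k$, and let $\HH$ be the set of walls of $\B_1,\dots,\B_a$. Let $F:\R^N\to\R$ be a smooth extension of $g_a\circ\pi_a$ which equals $1$ outside a compact set. For $a=0$ this is $g_0$, and for $a>0$ it exists because $Z_a$ is compact. By Sard's theorem there are arbitrarily small numbers $\gamma$ which are regular values of $F$ on every flat of $\HH$. Fix one so small that $|\gamma|<1$, and that $\{g_a=\gamma\}$ and $\{g_a\leq\gamma\}$ are diffeomorphic to $\{g_a=0\}$ and $\{g_a\leq0\}$.

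Apply Lemma \ref{approx} to $f=F-\gamma$, obtaining $\B$ and $h$. Whether a point belongs to $Z_a$ depends only on its position relative to the hyperplanes of $\HH$. Hence $h(Z_a)=Z_a$, and $\pi_a\circ h$ gives homeomorphisms
\begin{equation*}
Z_a\cap\partial Y(\B)\longrightarrow\{g_a=\gamma\}
\qquad\text{and}\qquad
Z_a\cap Y(\B)\longrightarrow\{g_a\leq\gamma\}.
\end{equation*}
The first of these is smooth. If $a<k$, we put $\B_{a+1}=\B$, and define $\pi_{a+1}$ by composing the first map with a diffeomorphism from $\{g_a=\gamma\}$ to $M_{a+1}$. If $a=k$, we put $\B_0=\B$, and the second map shows that $Z_k\cap Y(\B_0)$ is homeomorphic to $M$. This set is compact, so it lies in a large cube $Q$, and it is a staircase.
\end{proof}

Since $S_n$ is a standard parabolic subgroup of the Weyl groups of types $B_n$, $C_n$ and $D_n$, and Theorem \ref{regular} holds in every type, both of our theorems hold for each classical series of complete flag varieties.

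We now turn to the Richardson varieties themselves. We embed the flag variety in projective space by the Pl\"ucker embeddings followed by the Segre embedding, and we give intersections their reduced structure.

\begin{corollary}\label{CM}
For every integer $m\geq2$ there are permutations $u\leq v$ and $u'\leq v'$ with the following property. Over any algebraically closed field $\K$, the variety $X=X_{u,v}\cap X_{u',v'}$ is a connected union of copies of $(\PP^1)^3$, and its homogeneous coordinate ring is Cohen--Macaulay if and only if the characteristic of $\K$ does not divide $m$.
\end{corollary}

\begin{proof}
Let $M$ be the lens space $L(m,1)$, which is parallelizable. Let $\Phi$ be an admissible system with $|\Phi|\cong M$, and take the permutations of Proposition \ref{realize}. By Lemma \ref{cube}, the variety $X$ is the union of the subvarieties of $(\PP^1)^E$ which correspond to the faces of $|\Phi|$. This gives the first statement.

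By the proof of Lemma \ref{cube}, the nonzero homogeneous coordinates restrict, up to sign, to all the monomials of multidegree $(d_e)_{e\in E}$ on $(\PP^1)^E$, where $d_e=i'_e-i_e$. So the coordinate ring of $X_{u,v}$ is the semigroup ring of the cone over $\prod_e[0,d_e]$. The coordinate ring of $X$ is therefore the toric face ring of the fan of cones over those faces of $\prod_e[0,d_e]$ which correspond to faces of $|\Phi|$. The toric face ring of a rational pointed fan is Cohen--Macaulay if and only if the order complex of its nonzero cones is Cohen--Macaulay over $\K$ \cite{BBR}. Here that order complex triangulates $M$. A triangulated closed $3$-manifold is Cohen--Macaulay over $\K$ if and only if its reduced homology over $\K$ vanishes in degrees less than $3$ \cite{Munkres}. For $L(m,1)$ this happens exactly when $m\neq0$ in $\K$.
\end{proof}

Our proof of Theorem \ref{Theorem1} needs a trivial normal bundle, and it says nothing about the homeomorphism types of $\R\PP^2$ or $\mathbb C\PP^2$. It also uses flags with many steps. For the Grassmannian, two closed cells meet if and only if their positroids have a common basis, and this can be decided in polynomial time by matroid intersection \cite{Edmonds}. So the first statement of Theorem \ref{Theorem2} cannot hold there unless P $=$ NP, although the second one might. We leave both cases open.

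\begin{question}
Is every compact smooth manifold homeomorphic to the intersection of two closed cells of some $\Fl_n^{\geq0}$? Is every finite simplicial complex homotopy equivalent to the intersection of two closed cells of a totally nonnegative Grassmannian?
\end{question}

\begin{thebibliography}{99}

\bibitem{BaoHe} H. Bao and X. He, Product structure and regularity theorem for totally nonnegative flag varieties, {\it Invent. Math.} {\bf 237} (2024).

\bibitem{BK} G. Barkley and S. Karp, Totally nonnegative maximal tori and opposed Bruhat intervals, arXiv:2604.03484.

\bibitem{Bjorner} A. Bj\"orner, Posets, regular CW complexes and Bruhat order, {\it European J. Combin.} {\bf 5} (1984), 7--16.

\bibitem{BjornerTM} A. Bj\"orner, Topological methods, in {\it Handbook of Combinatorics}, Elsevier, 1995, 1819--1872.

\bibitem{BB} A. Bj\"orner and F. Brenti, {\it Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

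\bibitem{BL} M. Brion and V. Lakshmibai, A geometric approach to standard monomial theory, {\it Represent. Theory} {\bf 7} (2003), 651--680.

\bibitem{BBR} M. Brun, W. Bruns and T. R\"omer, Cohomology of partially ordered sets and local cohomology of section rings, {\it Adv. Math.} {\bf 208} (2007), 210--235.

\bibitem{Edmonds} J. Edmonds, Matroid intersection, {\it Ann. Discrete Math.} {\bf 4} (1979), 39--49.

\bibitem{GKL} P. Galashin, S. Karp and T. Lam, Regularity theorem for totally nonnegative flag varieties, {\it J. Amer. Math. Soc.} {\bf 35} (2022), 513--579.

\bibitem{GaoGui} Y. Gao and T. Gui, Lattice Bruhat intervals are polytopal, arXiv:2610.17798.

\bibitem{GKMP} P. Gopalan, P. Kolaitis, E. Maneva and C. Papadimitriou, The connectivity of Boolean satisfiability: computational and structural dichotomies, {\it SIAM J. Comput.} {\bf 38} (2009), 2330--2355.

\bibitem{GKS} E. Gorsky, S. Kim and M. Sherman-Bennett, Unexpected toric Richardson varieties, arXiv:2603.29260.

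\bibitem{HeXie1} X. He and K. Xie, Total positivity in twisted flag varieties, arXiv:2602.09350.

\bibitem{HeXie2} X. He and K. Xie, Regularity of totally nonnegative wonderful compactification, arXiv:2610.16332.

\bibitem{Hersh} P. Hersh, Regular cell complexes in total positivity, {\it Invent. Math.} {\bf 197} (2014), 57--114.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Treillis et bases des groupes de Coxeter, {\it Electron. J. Combin.} {\bf 3} (1996), no. 2, R27.

\bibitem{LLS} Z. Lin, J. Liu and S. Sun, EL-shellability and Lusztig $K$-classes, arXiv:2612.42190.

\bibitem{Lusztig} G. Lusztig, Total positivity in reductive groups, in {\it Lie Theory and Geometry}, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem{Mnev} N. Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in {\it Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

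\bibitem{Munkres} J. Munkres, Topological results in combinatorics, {\it Michigan Math. J.} {\bf 31} (1984), 113--128.

\bibitem{Rietsch1} K. Rietsch, An algebraic cell decomposition of the nonnegative part of a flag variety, {\it J. Algebra} {\bf 213} (1999), 144--154.

\bibitem{Rietsch2} K. Rietsch, Closure relations for totally nonnegative cells in $G/P$, {\it Math. Res. Lett.} {\bf 13} (2006), 775--786.

\bibitem{Tancer} M. Tancer, Recognition of collapsible complexes is NP-complete, {\it Discrete Comput. Geom.} {\bf 55} (2016), 21--38.

\bibitem{Tovey} C. Tovey, A simplified NP-complete satisfiability problem, {\it Discrete Appl. Math.} {\bf 8} (1984), 85--89.

\bibitem{Weigandt} A. Weigandt, Prism tableaux for alternating sign matrix varieties, arXiv:1708.07236.

\bibitem{Williams} L. Williams, Shelling totally nonnegative flag varieties, {\it J. Reine Angew. Math.} {\bf 609} (2007), 1--21.

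\end{thebibliography}

\end{document}
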